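\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Ext}{\opname{Ext}}
\newcommand{\E}{\opname{E}}
\newcommand{\Cok}{\opname{Cok}}
\newcommand{\im}{\opname{Im}}
\newcommand{\rad}{\opname{rad}}
\newcommand{\Fac}{\opname{Fac}}
\newcommand{\cv}{\opname{cv}}
\newcommand{\exdv}{\opname{exdv}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\der}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}

\begin{document}

\title[$c$-vectors via a splitting identity]{Sign-coherence of $c$-vectors via a splitting identity}
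\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu proved that, up to sign, every $c$-vector of a finite-dimensional algebra is the dimension vector of an indecomposable module, and is therefore sign-coherent. We deduce this theorem directly from the definition of a $\tau$-rigid pair, by means of an explicit identity between morphisms of two-term complexes. The proof needs no derived categories, torsion pairs, completions, mutations or reduction. It applies to all basic $\tau$-rigid pairs, produces bricks, and proves the invertibility of $G$-matrices along the way. We then give a short proof of Fu's description of the positive $c$-vectors of quasitilted algebras.
\end{abstract}

\maketitle

\section{Introduction}

Fomin and Zelevinsky~\cite{FZ07} attached two families of integer vectors to a cluster algebra, the $c$-vectors and the $g$-vectors, and conjectured that no $c$-vector has entries of both signs. This sign-coherence was proved in~\cite{DWZ10} for skew-symmetric cluster algebras and in~\cite{GHKK18} in general. The two families are linked by the tropical duality of~\cite{NZ12}.

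Fu~\cite{Fu17} took this duality as a definition in $\tau$-tilting theory~\cite{AIR14}. For a finite-dimensional algebra $A$, the $c$-vectors of a support $\tau$-tilting pair form the basis dual to its $g$-vectors. His main theorem (\cite[Theorem 3.1]{Fu17} and the criterion following it) says that each $c$-vector equals $\pm\dimv B$ for an indecomposable $A$-module $B$, and so is sign-coherent. He also showed that for quasitilted $A$ the positive $c$-vectors are exactly the dimension vectors of exceptional modules, extending a theorem of N\'ajera Ch\'avez~\cite{Chavez15}.

Several proofs of the main theorem are known. Fu passes to a silting object, its dg endomorphism algebra and the associated $t$-structure. Asai~\cite{Asai20} describes the modules $B$ explicitly, and obtains their duality with the $g$-vectors through the simple-minded collections of~\cite{KY14,BY13}. Treffinger~\cite{Treffinger19} uses stability conditions~\cite{BST19}, Jasso's reduction~\cite{Jasso15} and mutation. For sign-coherence alone, the shortest argument we know is that of J{\o}rgensen and Yakimov~\cite[Proposition 3.3]{JY17} in $2$-Calabi--Yau categories. It rests on the observation of Dehy and Keller~\cite{DK08} that the two terms of a minimal approximation triangle of a rigid object have no common summand. To use it for $A$, one must first know that a support $\tau$-tilting pair gives a silting object, and further work is needed to obtain an indecomposable module. Thus all these proofs begin from the structure theory of complete pairs.

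In this note we show that none of that theory is required. Write a $\tau$-rigid pair as a two-term complex $T$ of projective modules, and let $X$ be an indecomposable summand. There are two natural candidates for $B$: the quotient of $\Cok X$ by the images of all radical morphisms $T\to X$, and the module obtained by the dual construction. It is easy to see that a non-zero candidate has the required properties. The problem is to show that they cannot both vanish. If they did, a single application of rigidity would give an explicit formula placing $1_X$ in the radical of $\End(X)$. This formula, Lemma~\ref{l:splitting}, is the new ingredient. The whole proof consists of Lemmas~\ref{l:splitting} and~\ref{l:brick} and the paragraph that combines them. The number of summands of $T$ plays no role, so the conclusion holds for incomplete pairs as well.

The two candidates, and the argument of Lemma~\ref{l:brick}, are due to Asai~\cite{Asai20}, who extended a construction of Demonet, Iyama and Jasso~\cite[Theorem 4.1]{DIJ19}. For complete pairs, the alternative between the two candidates corresponds to the known alternative between left and right mutation ({\it cf.}~\cite[Proposition 2.22]{AIR14} and, recently,~\cite{IT26}), which is usually obtained through Bongartz completion. We have not found Lemma~\ref{l:splitting} in the literature. It is similar in spirit to the Happel--Ringel lemma~\cite{HR82} and to the observation of Dehy and Keller above.

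Section~\ref{S:recollection} collects elementary facts on two-term complexes. In Section~\ref{S:sign-coherence} we prove the main theorem and then compare positive with negative $c$-vectors. Section~\ref{S:dimension} treats quasitilted algebras. We do not revisit the results of~\cite{Fu17} on cluster-tilted algebras or its appendix on cluster algebras.

\smallskip
{\it Notations.} As in~\cite{Fu17}, $A$ is a finite-dimensional basic algebra over an algebraically closed field $k$; see Remark~\ref{r:field} for other fields. Modules are finitely generated right modules, and $P_1,\dots,P_n$ are the indecomposable projectives. The $l$-th entry of $\dimv N$ is $\dim_k\Hom_A(P_l,N)$. We write $\Fac N$ for the class of quotients of finite direct sums of copies of $N$. A {\it brick} is a module with endomorphism algebra $k$; in particular it is indecomposable. We put $D=\Hom_k(-,k)$ and $(-)^*=\Hom_A(-,A)$.

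\section{Recollection}\label{S:recollection}

Everything in this section is standard ({\it cf.}~\cite{AIR14,DF15}).

\subsection{Two-term complexes}
A {\it two-term complex} $X$ is a map $d_X:X_1\to X_0$ between projective modules. We write $\Cok X$ for its cokernel. Morphisms are chain maps $f=(f_1,f_0)$, and we do not divide by homotopies. This category is Krull--Schmidt with finite-dimensional morphism spaces, and $\rad(-,-)$ denotes its radical.

We call $X$ {\it minimal} if $d_X$ is a radical map, that is, $\im d_X\subseteq\rad X_0$. Any two-term complex is the direct sum of a minimal one and one of the form $P\xrightarrow{1}P$. The minimal ones are the complexes
\[
T(M,P)=\bigl(P_1^M\oplus P\xrightarrow{(f,0)}P_0^M\bigr),
\]
where $f$ is a minimal projective presentation of a module $M$ and $P$ is projective. The indecomposable summands of $T(M,P)$ correspond to those of $M$ together with those of $P$.

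The {\it $g$-vector} $g(X)\in\Z^n$ has as $l$-th entry the multiplicity of $P_l$ in $X_0$ minus its multiplicity in $X_1$. For a module $N$, define $\E^0(X,N)$ and $\E^1(X,N)$ by the exact sequence
\[
0\to\E^0(X,N)\to\Hom_A(X_0,N)\xrightarrow{-\circ d_X}\Hom_A(X_1,N)\to\E^1(X,N)\to0.
\]
Then $\E^0(X,N)=\Hom_A(\Cok X,N)$. Moreover $\Ext^1_A(\Cok X,N)$ is a subspace of $\E^1(X,N)$, with equality if $d_X$ is injective. Counting dimensions gives
\begin{equation}\label{e:euler}
g(X)\cdot\dimv N=\dim_k\E^0(X,N)-\dim_k\E^1(X,N).
\end{equation}
By the snake lemma, a short exact sequence of modules gives a six-term exact sequence for $\E^0(X,-)$ and $\E^1(X,-)$. In particular $\E^1(X,-)$ is right exact.

\subsection{Rigidity}
A pair $(M,P)$ with $P$ projective is {\it $\tau$-rigid} if $\Hom_A(M,\tau M)=0$ and $\Hom_A(P,M)=0$. The first condition says that $\Hom_A(f,M)$ is surjective, where $f$ is a minimal projective presentation of $M$. This is immediate from the definition of $\tau$; see~\cite[Proposition 2.4]{AIR14}. Hence $(M,P)$ is $\tau$-rigid if and only if $T=T(M,P)$ is {\it rigid}, in the sense that $\E^1(T,\Cok T)=0$.

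Since $T_0$ and $T_1$ are projective, a two-term complex $T$ is rigid if and only if
\begin{equation}\label{e:rigid}
\Hom_A(T_1,T_0)=d_T\End_A(T_1)+\End_A(T_0)\,d_T.
\end{equation}
By right exactness, a rigid $T$ satisfies
\begin{equation}\label{e:fac}
\E^1(T,N)=0\quad\text{for all }N\in\Fac(\Cok T).
\end{equation}

\subsection{Duality}
The assignment $X\mapsto X^*=(d_X^*:X_0^*\to X_1^*)$ is a duality between two-term complexes over $A$ and over $A^{\op}$. It preserves minimality and condition~\eqref{e:rigid}, and $g(X^*)=-g(X)$. For a projective $A$-module $Q$ and an $A^{\op}$-module $L$, there are natural isomorphisms $\Hom_A(Q,DL)\cong D(Q\otimes_AL)\cong D\Hom_{A^{\op}}(Q^*,L)$. Therefore
\begin{equation}\label{e:dual}
\E^p(X,DL)\cong D\E^{1-p}(X^*,L)\qquad(p=0,1).
\end{equation}

\section{$c$-vectors and their sign-coherence}\label{S:sign-coherence}

\subsection{The definition}
Let $T=T^1\oplus\dots\oplus T^r$ be a minimal rigid two-term complex which is {\it basic}, that is, the $T^j$ are indecomposable and pairwise non-isomorphic. We call $T$ {\it complete} if $r=n$. The complete complexes are thus the $T(M,P)$ for the basic support $\tau$-tilting pairs $(M,P)$.

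For complete $T$, let $G_T$ be the matrix with columns $g(T^1),\dots,g(T^n)$. Following~\cite{Fu17}, the {\it $c$-vectors} $c_1,\dots,c_n$ of $T$ are the columns of the inverse transpose of $G_T$, so that
\[
g(T^j)\cdot c_i=\delta_{ij}.
\]
The invertibility of $G_T$ over $\Z$ is~\cite[Theorem 5.1]{AIR14}. We shall not assume it, as it is part of Theorem~\ref{t:main}. Let $\cv(A)$ be the set of all $c$-vectors of $A$. A non-zero vector is {\it positive} if its entries are all $\geq0$, and {\it negative} if they are all $\leq 0$.

\subsection{Two lemmas}
The first lemma is the splitting identity.

\begin{lemma}\label{l:splitting}
Let $T$ be a rigid two-term complex and let $U,V$ be finite direct sums of copies of $T$. Let $U\xrightarrow{u}X\xrightarrow{v}V$ be morphisms of two-term complexes such that $u_0$ is a split epimorphism and $v_1$ is a split monomorphism. Then there are morphisms $\psi:X\to U$ and $\chi:V\to X$ with
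\[
1_X=u\psi+\chi v.
\]
\end{lemma}

\begin{proof}
Choose $s:X_0\to U_0$ and $t:V_1\to X_1$ with $u_0s=1$ and $tv_1=1$. Applying~\eqref{e:rigid} to each matrix entry of $sd_Xt:V_1\to U_0$, we get
\[
sd_Xt=d_Ua+bd_V
\]
for some $a:V_1\to U_1$ and $b:V_0\to U_0$. Put
\[
(\psi_1,\psi_0)=(av_1,\ s-bv_0),\qquad(\chi_1,\chi_0)=(t-u_1a,\ u_0b).
\]
These are chain maps, because
\begin{align*}
d_U\psi_1&=(sd_Xt-bd_V)v_1=sd_X-bv_0d_X=\psi_0d_X,\\
\chi_0d_V&=u_0(sd_Xt-d_Ua)=d_Xt-d_Xu_1a=d_X\chi_1.
\end{align*}
Finally, $u_1\psi_1+\chi_1v_1=tv_1=1$ and $u_0\psi_0+\chi_0v_0=u_0s=1$.
\end{proof}

The second lemma is Asai's construction~\cite{Asai20}.

\begin{lemma}\label{l:brick}
Let $T=T^1\oplus\dots\oplus T^r$ be basic, minimal and rigid, and let $X=T^i$. Let $u:T^{\oplus m}\to X$ be a morphism whose components form a basis of $\rad(T,X)$. Let $R\subseteq\Cok X$ be the image of the map induced by $u$, and put $B=(\Cok X)/R$. If $u_0$ is not surjective, then $B$ is a brick and
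\[
\E^0(X,B)=k,\qquad\E^0(T^j,B)=0\ \ (j\neq i),\qquad\E^1(T,B)=0.
\]
\end{lemma}

\begin{proof}
We have $B=X_0/(\im u_0+\im d_X)$ and $\im d_X\subseteq\rad X_0$, so $B\neq0$ by Nakayama's lemma. Put $M=\Cok T$. Both $B$ and $R$ lie in $\Fac M$, so $\E^1(T,B)=\E^1(T,R)=0$ by~\eqref{e:fac}. By the six-term sequence, every map $M\to B$ lifts to a map $M\to\Cok X$, and hence comes from a chain map $T\to X$.

Since $T$ is basic, $\Hom(T,X)=k\pi\oplus\rad(T,X)$, where $\pi$ is the projection. Radical morphisms send $M$ into $R$. Thus $\E^0(T,B)=\Hom_A(M,B)$ is spanned by the surjection induced by $\pi$, which vanishes on $\Cok T^j$ for $j\ne i$. Composition with this surjection embeds $\End_A(B)$ into $\Hom_A(M,B)=k$, so $B$ is a brick.
\end{proof}

\subsection{Sign-coherence}

\begin{theorem}\label{t:main}
Let $T=T^1\oplus\dots\oplus T^r$ be a basic minimal rigid two-term complex. For each $i$ there are a brick $B_i$ and an integer $p_i\in\{0,1\}$ such that
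\begin{equation}\label{e:main}
\E^p(T^j,B_i)=\begin{cases}k&\text{if }j=i\text{ and }p=p_i,\\0&\text{otherwise.}\end{cases}
\end{equation}
Consequently $r\leq n$. If $r=n$, then $G_T$ is invertible over $\Z$ and
\[
c_i=(-1)^{p_i}\,\dimv B_i.
\]
In particular, every $c$-vector of $A$ is positive or negative.
\end{theorem}

\begin{proof}
Put $X=T^i$. Let $u:T^{\oplus m}\to X$ and $v:X\to T^{\oplus m'}$ have as components bases of $\rad(T,X)$ and $\rad(X,T)$ respectively. The components of $v^*$ then form a basis of $\rad(T^*,X^*)$, and the degree $0$ part of $v^*$ is $v_1^*$.

Suppose that $u_0$ and $v_1^*$ are both surjective. Their targets are projective, so $u_0$ is a split epimorphism and $v_1$ is a split monomorphism. Lemma~\ref{l:splitting} gives $1_X=u\psi+\chi v\in\rad(X,X)$, which is absurd. So at least one of the following holds.
\begin{itemize}
\item[(a)] $u_0$ is not surjective. Then Lemma~\ref{l:brick} gives~\eqref{e:main} with $p_i=0$.
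\item[(b)] $v_1^*$ is not surjective. Then Lemma~\ref{l:brick}, applied to $T^*$, gives a brick $L$ over $A^{\op}$. By~\eqref{e:dual}, $B_i=DL$ satisfies~\eqref{e:main} with $p_i=1$.
\end{itemize}
By~\eqref{e:euler} we have $g(T^j)\cdot(-1)^{p_i}\dimv B_i=\delta_{ij}$, and the remaining assertions follow.
\end{proof}

In the derived category, $\E^p(T,B)$ is $\Hom(T,\Sigma^pB)$ for $p=0,1$, and the latter vanishes for all other $p$. So~\eqref{e:main} is precisely the condition in Fu's criterion for $c$-vectors~\cite[Section 3.2]{Fu17}. The converse direction of that criterion is immediate from~\eqref{e:euler}.

\begin{remark}\label{r:field}
Let $k$ be an arbitrary field. The proof of Lemma~\ref{l:brick} still gives $B\ne0$, $\E^1(T,B)=0$ and $\E^0(T^j,B)=0$ for $j\neq i$, and Lemma~\ref{l:splitting} is unchanged. Hence $c_i$ is a non-zero rational multiple of $(\dim_k\Hom_A(P_l,B_i))_l$, and sign-coherence holds over every field.
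\end{remark}

\subsection{Comparing the two signs}
The proof of the main theorem is now finished. For the applications we need to complete rigid complexes. We use the familiar construction going back to Bongartz~\cite{B81} ({\it cf.}~\cite[Section 5]{DF15}), with Theorem~\ref{t:main} counting the summands.

\begin{lemma}\label{l:completion}
Every basic minimal rigid complex $U$ is a summand of a complete complex $T$ with $\Cok T\in\Fac(\Cok U)$.
\end{lemma}

\begin{proof}
Put $N=\Cok U$ and fix $l$. Let $\alpha:P_l\to N^{\oplus m}$ have as components a basis of $\Hom_A(P_l,N)$. As $P_l$ is projective, every map from $P_l$ to a module in $\Fac N$ factors through $\alpha$. Write $\alpha=q\beta$, where $q:U_0^{\oplus m}\to N^{\oplus m}$ is the projection. Put $d=d_U^{\oplus m}$ and
\[
C^l=\bigl(U_1^{\oplus m}\oplus P_l\xrightarrow{(d,\beta)}U_0^{\oplus m}\bigr).
\]
Then $\Cok C^l\in\Fac N$, and $m\,g(U)-g(C^l)$ is the $l$-th standard basis vector.

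Let $(y,z):U_1^{\oplus m}\oplus P_l\to Y$ be a map with $Y\in\Fac N$. By~\eqref{e:fac} we can write $y=wd$, and then $z-w\beta=\gamma\alpha$ for some $\gamma$. Hence $(y,z)=(w+\gamma q)(d,\beta)$. This shows that $\E^1(C^l,Y)=0$, and so $U\oplus C^1\oplus\dots\oplus C^n$ is rigid.

Let $T$ be the direct sum of its minimal indecomposable summands, one from each isomorphism class. Their $g$-vectors span $\Z^n$, so there are at least $n$ of them. By Theorem~\ref{t:main} there are exactly $n$.
\end{proof}

The next statement is due to Fu~\cite{Fu17}. The comparison of dual bases in its proof also occurs in~\cite{Treffinger19}.

\begin{proposition}\label{p:symmetry}
We have $\cv(A)=-\cv(A)=\cv(A^{\op})$.
\end{proposition}

\begin{proof}
The duality $T\mapsto T^*$ gives $\cv(A^{\op})=-\cv(A)$. Let $c$ be the $c$-vector of a complete complex $X\oplus U$ at the indecomposable summand $X$. By Lemma~\ref{l:completion} there is a complete complex $Z\oplus U$ with $\Cok Z\in\Fac(\Cok U)$. Let $c'$ be its $c$-vector at $Z$. Each of $c$ and $c'$ generates the group of integer vectors orthogonal to the $g$-vectors of the summands of $U$, so $c'=\pm c$.

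If $c'$ were positive, its brick $B$ would satisfy $\Hom_A(\Cok Z,B)\ne0$ and $\Hom_A(\Cok U,B)=0$, which is impossible. Thus the negative one of the two vectors $\pm c$ lies in $\cv(A)$. By the same argument for $-c\in\cv(A^{\op})$, it also lies in $\cv(A^{\op})=-\cv(A)$. Hence both $c$ and $-c$ lie in $\cv(A)$.
\end{proof}

\section{$c$-vectors and exceptional modules}\label{S:dimension}

A brick $N$ is {\it exceptional} if $\Ext^1_A(N,N)=0$. Let $\exdv(A)$ be the set of dimension vectors of exceptional modules, and $\cv^+(A)$ the set of positive $c$-vectors.

\subsection{Two general bounds}
Part (1) below uses the same completion as~\cite{Fu17}, and can also be deduced from~\cite{DIJ19,Asai20}. Neither part needs the absence of cycles on which the argument of~\cite{Fu17} relies.

\begin{proposition}\label{p:bounds}
Let $A$ be any finite-dimensional basic $k$-algebra.
\begin{itemize}
\item[(1)] If $N$ is a $\tau$-rigid brick, then $\dimv N\in\cv^+(A)$.
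\item[(2)] If every indecomposable $\tau$-rigid $A$-module is a brick, then $\cv^+(A)\subseteq\exdv(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Complete $T^1=T(N,0)$ to $T$ as in Lemma~\ref{l:completion}. For $j\ne1$, the module $M_j=\Cok T^j$ lies in $\Fac N$, and it is either zero or indecomposable and not isomorphic to $N$. A non-zero map $M_j\to N$ would give a non-zero, hence invertible, composite $N\to M_j\to N$, making $N$ a summand of $M_j$. So $\E^0(T^j,N)=0$ for $j\ne 1$. Also $\E^0(T^1,N)=k$, and $\E^1(T,N)=0$ by~\eqref{e:fac}. Now~\eqref{e:euler} gives $c_1=\dimv N$.

(2) Let $c_i$ be a positive $c$-vector of a complete complex $T$, and put $M_j=\Cok T^j$. Case (b) in the proof of Theorem~\ref{t:main} would make $c_i$ negative. So $c_i=\dimv B$ for the brick $B=M_i/R$ of Lemma~\ref{l:brick}. By hypothesis $M_i$ is a brick, so the radical endomorphisms of $T^i$, being nilpotent, induce zero on $M_i$. Hence $R\in\Fac(\bigoplus_{j\ne i}M_j)$, and therefore $\Hom_A(R,B)=0$. Moreover $\Ext^1_A(M_i,B)\subseteq\E^1(T^i,B)=0$. The exact sequence
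\[
\Hom_A(R,B)\to\Ext^1_A(B,B)\to\Ext^1_A(M_i,B)
\]
shows that $B$ is exceptional.
\end{proof}

\subsection{Quasitilted algebras}
Let $A$ be {\it quasitilted}, that is, the endomorphism algebra of a tilting object in a hereditary abelian $k$-category $\ch$ with finite-dimensional $\Hom$ and $\Ext^1$ spaces. We use three classical facts.
\begin{itemize}
\item[(Q1)] There is a triangle equivalence $\der^b(\mod A)\cong\der^b(\ch)$, and each indecomposable object of $\der^b(\ch)$ is a shift of an object of $\ch$ \cite{HRS96,Lenzing07}.
\item[(Q2)] An indecomposable object of $\ch$ without self-extensions has endomorphism algebra $k$ (the Happel--Ringel lemma~\cite{HR82,Lenzing07}).
\item[(Q3)] Each indecomposable $A$-module has projective dimension at most $1$ or injective dimension at most $1$ \cite[Chapter II, Theorem 2.3]{HRS96}.
\end{itemize}

\begin{theorem}[Fu~\cite{Fu17}]
If $A$ is quasitilted, then $\cv^+(A)=\exdv(A)$.
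\end{theorem}

\begin{proof}
An indecomposable $\tau$-rigid module has no self-extensions, so it is a brick by (Q1) and (Q2). Proposition~\ref{p:bounds}(2) gives $\cv^+(A)\subseteq\exdv(A)$.

Conversely, let $N$ be exceptional. If $N$ has projective dimension at most $1$, then $\E^1(T(N,0),N)=\Ext^1_A(N,N)=0$. So $N$ is a $\tau$-rigid brick, and Proposition~\ref{p:bounds}(1) applies. Otherwise, by (Q3), $DN$ is an exceptional $A^{\op}$-module of projective dimension at most $1$. The same argument gives $\dimv N=\dimv DN\in\cv(A^{\op})$, and this set equals $\cv(A)$ by Proposition~\ref{p:symmetry}.
\end{proof}

\end{document}
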